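\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\tr}{\operatorname{Tr}}\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\one}{\mathbf 1}\newcommand{\dd}{\,\mathrm d}
\newcommand{\X}{\mathsf X}\newcommand{\K}{\mathcal K}\newcommand{\D}{\mathcal D}
\newcommand{\nq}[1]{\lVert #1\rVert_Q}
\title[Lower tails of the spectral radius]{Lower tails of the spectral radius of iid matrices\\ with rough or singular entries}
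\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X_n=n^{-1/2}(\xi_{ij})_{i,j=1}^n$ have iid centered subgaussian entries of variance one, with $\E\xi_{ij}^2=0$ in the complex case. Put $\beta=1$ for real and $\beta=2$ for complex entries. For entry laws $\mu$ with a bounded density, Han proved that $\Prob\{\rho(X_n)\le r\}\le e^{-cn^2}$ for fixed $r<1$, with an unspecified $c>0$. We prove
\[
 \limsup_{n\to\infty}\frac1{n^2}\log\Prob\{\rho(X_n)\le1-t\}\le-\frac{2\beta}3t^3+C_\mu t^{3+1/20}.
\]
The constant $2\beta/3$ is that of the Ginibre ensemble, so it cannot be increased. The bound holds for every bounded density. For real entries no density is needed: it suffices that the Fourier transform of $\mu$ lie in some $L^p$, which allows singular laws of arbitrarily small dimension. The disk may be replaced by any compact set of the same capacity. The proof dominates all flat projections of $\mu^{\otimes n}$ by those of a law with a Gaussian component, and then estimates a negative moment of a Krylov volume by the cavity method.
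\end{abstract}
\maketitle

\section{Introduction and main results}
Let $X_n=n^{-1/2}(\xi_{ij})_{i,j=1}^n$ have iid centered entries of variance one, and let $\rho(X_n)$ be its spectral radius. The eigenvalues fill the unit disk \cite{TV}, and $\rho(X_n)\to1$ in probability \cite{BCG}. We study the probability that they all lie in a smaller disk.

For complex Gaussian entries and $0<r<1$, one has \cite{CMV}
\begin{equation}\label{eq:ginibre}
 \lim_{n\to\infty}\frac1{n^2}\log\Prob\{\rho(X_n)\le r\}
 =\log r+\frac34-r^2+\frac{r^4}4 .
\end{equation}
At $r=1-t$ this equals $-\frac43t^3+O(t^4)$. The real Ginibre ensemble has the same Coulomb energy at half the inverse temperature \cite{BAZ}, and half the rate. These computations start from an explicit joint law of the eigenvalues. We show that the resulting upper bound holds to leading order in $t$ for a class of entry laws that includes discontinuous densities and singular measures.

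\subsection{Relation to earlier work}\leavevmode

\smallskip\noindent\textbf{Non-Gaussian iid matrices.}
The closest work is that of Han \cite{Han}. It identifies the speed-$n$ upper tail of $\rho(X_n)$ for two classes of subgaussian laws, extending the Gaussian result of Xu and Zeng \cite{XZ}. Its Theorem 1.3 gives the lower-tail bound $e^{-c_{\mu,r}n^2}$ under a bounded density. That proof compares Arnoldi observations with Gaussian ones at the price of a law-dependent power of the probability, so it does not determine $c_{\mu,r}$. We take from \cite{Han} the use of Arnoldi residuals, the deletion of concentrated coordinates, the tilted Fourier bound through Brascamp--Lieb, and the sequential Gaussian coupling.

\smallskip\noindent\textbf{Integrable ensembles and Wigner matrices.}
The cubic vanishing of \eqref{eq:ginibre} is the third-order transition of a Coulomb gas pushed by a wall; see \cite{ATW,CFLV}. Byun \cite{Byun} treats Ginibre eigenvalues confined to a half-plane. For subgaussian Wigner matrices, Cook, Ducatez and Guionnet \cite{CDG} show that the upper-tail rate is Gaussian near the edge, although it may depend on the law further out.

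\subsection{Common setting}
Let $\F=\R$ or $\C$, identified with $\R^\beta$. The entries have a law $\mu$ on $\F$ that does not depend on $n$. For $\xi\sim\mu$ we assume
\begin{equation}\label{eq:basic}
 \E\xi=0,\qquad \E|\xi|^2=1,\qquad \E e^{c|\xi|^2}<\infty\ \text{for some }c>0,\qquad \E\xi^2=0\ \text{if }\F=\C .
\end{equation}
Our regularity assumption on the Fourier transform $\widehat\mu$ is
\begin{equation}\label{eq:F}
 \widehat\mu\in L^p(\R^\beta)\ \text{for some }p\in[2,\infty),\qquad\text{and $\mu$ is absolutely continuous if }\F=\C .
\end{equation}
We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, $\|\cdot\|$ for the operator norm, and $\langle u,w\rangle=\operatorname{Re}\tr u^*w$. A standard Gaussian $g\in\F$ has $\E|g|^2=1$ and isotropic covariance, and $\gamma_\sigma$ is the law of $\sigma g$. Constants $c,C$ may depend on $\mu$.

\subsection{Lower tails}
\begin{theorem}[Lower-tail bound with the Ginibre constant]\label{thm:main}
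Assume \eqref{eq:basic} and \eqref{eq:F}. There is $C_\mu<\infty$ such that, for every $0<t<1$,
\begin{equation}\label{eq:main}
 \limsup_{n\to\infty}\frac1{n^2}\log\Prob\{\rho(X_n)\le1-t\}\le-\frac{2\beta}3t^3+C_\mu t^{3+1/20}.
\end{equation}
The same bound holds for $\Prob\{\operatorname{spec}(X_n)\subseteq\mathcal C\}$ whenever $\mathcal C\subset\C$ is compact and has logarithmic capacity at most $1-t$.
\end{theorem}

By monotonicity in $t$, the left side of \eqref{eq:main} is at most $-c_\mu t^3$ for all $0<t<1$. The proof of \cite[Theorem 1.6]{Han} uses the density only through superexponential decay of the lower tail. We therefore obtain the following extension.

\begin{corollary}[Full large deviation principle]\label{cor:ldp}
Assume \eqref{eq:basic} and \eqref{eq:F}. If $\F=\R$, suppose that $\mu$ is symmetric and $\E\xi^{2k}\le(2k-1)!!$ for all $k$. If $\F=\C$, suppose that $\E e^{2\langle u,\xi\rangle}\le e^{|u|^2}$ for all $u$. Then $\rho(X_n)$ satisfies a large deviation principle at speed $n$, with rate $\frac\beta2(r^2-1-2\log r)$ for $r\ge1$ and $+\infty$ for $r<1$.
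\end{corollary}

\subsection{Examples and scope}
Every bounded density satisfies \eqref{eq:F} with $p=2$. Thus Theorem~\ref{thm:main} covers all laws in \cite[Theorem 1.3]{Han}, such as the uniform laws on an interval and on a disk.

For a singular example, take $\xi=\sqrt{1-\lambda^2}\sum_{j\ge0}\lambda^j\varepsilon_j$ with independent signs $\varepsilon_j$. By the Erd\H os--Kahane theorem (see \cite{Sh}), $\widehat\mu$ has power decay for almost every $\lambda\in(0,1)$. For $\lambda<1/2$ the law is carried by a Cantor set of dimension $\log2/\log(1/\lambda)$. Sums of signs satisfy the moment condition of Corollary~\ref{cor:ldp}, so both results apply.

Two questions are left open here. We do not prove a matching lower bound for each non-Gaussian law: the constant is optimal in the sense that Gaussian entries attain it. Also, \eqref{eq:F} excludes atoms, and in particular Bernoulli entries.

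\subsection{The proof mechanism}
Confinement makes $\tr X_n^k$ exponentially small for $k\le m=2tn$. These traces are triangular functions of the first row. Integrating out that row leaves a negative moment of the Krylov volume of the remaining block. We must estimate this moment with an error $e^{o(t^3n^2)}$, although it involves $mn$ scalar observations.

There are three steps. First, every flat projection of $\mu^{\otimes n}$ is dominated pointwise, at negligible cost, by the same projection of a law with a Gaussian component. Second, the columns on which the Krylov space concentrates keep their true law. We integrate out the corresponding \emph{rows}, which is cheap, and these columns become a deterministic forcing term in the Arnoldi recursion. Third, for the forced recursion, integration by parts in the residual lengths gives the Gaussian answer plus a bias, which a cavity expansion shows to be small.

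\subsection{Organization}
Section~\ref{sec:red} reduces Theorem~\ref{thm:main} to a deletion estimate and a link estimate. Section~\ref{sec:links} proves them from two technical inputs, which are established in Sections~\ref{sec:dom} and~\ref{sec:bias}.

\section{Lower-tail reduction and the trace estimate}\label{sec:red}
\subsection{Domination and external inputs}
A \emph{frame} is a matrix $V\in\F^{d\times k}$ with $V^*V=\mathrm{Id}$. Its \emph{weights} are the diagonal entries $\ell_j$ of $P=VV^*$. For a row vector $x\sim\mu^{\otimes d}$, let $p_V^\mu$ be the continuous density of $xV$, when it exists.

\begin{lemma}[Domination of flat projections]\label{lem:dom}
For each integer $K\ge5$ there are $\sigma\in(0,1)$ and $C$ with the following property. For all small $\eta>0$ there is a random variable $a$, independent of $g$, such that $\E e^{\eta^4|a|^2/C}\le2$, the law $\widetilde\mu$ of $a+\sigma g$ satisfies \eqref{eq:basic}, and
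\[
 p_V^\mu(y)\le e^{C\eta^{K-4}d}\,p_V^{\widetilde\mu}(y)\qquad\text{for all $y$ and all frames with }\max_j\ell_j\le\eta^4 .
\]
\end{lemma}

Throughout, $\alpha>0$ is small in terms of $\mu$, and $n$ is large in terms of $\alpha$. Set
\begin{equation}\label{eq:par}
 m=\lfloor\alpha n\rfloor,\quad \eta=\alpha^{\epsilon},\quad \delta=C_0\alpha,\quad \delta_1=\alpha^{1/20},\quad D=\alpha^{11/5}n,\quad N=2D/\delta_1 .
\end{equation}
We write $A\lesssim B$ for $A\le C\eta^{-C_*}B$, where $C_*$ is an absolute constant. The absolute constant $\epsilon>0$ is so small that all such powers of $1/\eta$ are at most $\alpha^{-1/100}$. We apply Lemma~\ref{lem:dom} with $K=\lceil4/\epsilon\rceil+5$, so that $\sigma$ depends only on $\mu$ and $C\eta^{K-4}\le\alpha^4$. The constant $C_0=C_0(\mu)\ge8$ is fixed in Subsection~\ref{sec:del}. A frame is \emph{flat} if
\begin{equation}\label{eq:flat}
 \max_j\ell_j\le\delta_1,\qquad \sum_j(\ell_j-\delta)_+\le D .
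\end{equation}

We use three further facts.

\smallskip\noindent\textbf{Singular values.}
Let $\X$ be an $n\times n$ matrix with iid entries of law $\mu$ and singular values $s_1\ge s_2\ge\cdots$. The net argument of \cite[Lemmas 6.13(i) and 7.1]{Han}, which uses only subgaussianity, gives $\E\exp(c\sum_{j\le k}s_j^2)\le e^{Cnk}$. Summing over $k$, for large $C$ the event
\begin{equation}\label{eq:N}
 \mathcal N=\Big\{\sum_j(s_j^2/n-C)_+\le D\Big\}\qquad\text{satisfies}\qquad\Prob(\mathcal N^c)\le ne^{-cnD}.
\end{equation}

\smallskip\noindent\textbf{Distances.}
There are $c,c_1>0$ such that, if $x$ has iid entries of law $\mu$ or $\gamma_\sigma$ and $E$ is an affine subspace of codimension $q\ge n/2$, then
\begin{equation}\label{eq:dist}
 \E\exp\Big(cn\log_+\frac{c_1n}{\dist(x,E)^2}\Big)\le2 .
\end{equation}
Indeed, by H\"older's inequality, $\xi+hg$ has density at most $M=Ch^{\beta/p-\beta}$. A rank-$q$ projection of independent variables with densities at most $M$ has density at most $(eM)^q$ \cite[Lemmas 6.11 and 7.1]{Han}; see also \cite{RV}. Hence $\Prob\{\dist(x,E)\le h\sqrt q\}\le(Ch^{\beta/p})^q$, and \eqref{eq:dist} follows by integration.

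\smallskip\noindent\textbf{Adaptive queries.}
A \emph{query rule} chooses orthonormal vectors $v_1,\dots,v_k$, each a Borel function of the earlier \emph{responses} $y_l$, where $y_l$ is the product of a given random matrix with $v_l$. Put $V=(v_l)$ and $Y=(y_l)$. If the entries are iid with a law $\nu$ that has a Gaussian convolution factor, then $Y$ has density
\begin{equation}\label{eq:like}
 \prod_ip^{\nu}_{V(Y)}(Y_{i\cdot});
\end{equation}
see \cite[Lemma 6.14 and the proof of Theorem 7.3]{Han}. In particular, the responses of a standard Gaussian matrix are independent standard Gaussian vectors.

\smallskip
We may assume that $\mu$ itself has a Gaussian factor. To see this, replace $\xi$ by $\sqrt{1-h^2}\,\xi+hg$ and transform $\widetilde\mu$ in the same way. The conclusion of Lemma~\ref{lem:dom}, the subgaussian bound, \eqref{eq:N} and \eqref{eq:dist} persist uniformly in small $h$, and all later constants depend only on these. We will bound the probability of an open set of matrices, so we can let $h\to0$ at fixed $n$.

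Let $\widetilde\Prob,\widetilde\E$ refer to the experiment in which the queried matrix has entry law $\widetilde\mu$. If that matrix has at most $n$ rows and columns, \eqref{eq:like} and Lemma~\ref{lem:dom} give
\begin{equation}\label{eq:comp}
 \E\big[\Phi(Y)\one_{\{V\text{ flat}\}}\big]\le e^{\alpha^4n^2}\,\widetilde\E\big[\Phi(Y)\one_{\{V\text{ flat}\}}\big],\qquad\Phi\ge0 .
\end{equation}

\subsection{The restricted Arnoldi process}
We work with $X_{n+1}$ and write
\[
 \sqrt{n+1}\,X_{n+1}=\begin{pmatrix}\xi_0&\mathbf x\\ \mathbf s&\X\end{pmatrix},\qquad
 \K_k=\spn(\mathbf s,\X\mathbf s,\dots,\X^{k-1}\mathbf s).
\]
Let $I\subset[n]$ with $|I|\le n/4$, and put $J=[n]\setminus I$. Minors of the Krylov matrix are nonzero polynomials, so almost surely $\K_m$ has dimension $m$ and restriction to $J$ is injective on it. Gram--Schmidt in the seminorm $|w_J|$ gives vectors $w_k=(u_k,v_k)\in\F^I\times\F^J$ such that $\K_k=\spn(w_1,\dots,w_k)$ and the $v_k$ are orthonormal. With $y_k=\X_{\cdot J}v_k$,
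\begin{equation}\label{eq:arn}
 n^{-1/2}\mathbf s=R_0w_1,\qquad
 n^{-1/2}(y_k+\X_{\cdot I}u_k)=\sum_{l\le k}h_{lk}w_l+R_kw_{k+1},\qquad R_k>0 .
\end{equation}
Given $\mathbf s$ and $\X_{\cdot I}$, this is a query rule for $\X_{\cdot J}$. The $R_k$ are its \emph{links}. Put
\begin{equation}\label{eq:Fdef}
 F=-\beta\sum_{k=1}^{m-1}(m-k)\log R_k .
\end{equation}
For a subspace $E$ with basis matrix $M$, define the volume loss
\[
 \D_I(E)=\log\det(M^*M)-\log\det(M_{J\cdot}^*M_{J\cdot})\ge0 .
\]
Call $I$ \emph{admissible at time $k$} if $|I|\le N$, $\D_I(\K_k)\le2D$, and $(v_1,\dots,v_k)$ is flat.

\begin{proposition}[Few deletions]\label{prop:del}
With probability at least $1-e^{-\alpha^3n^2}$, some $I$ is admissible at time $m$.
\end{proposition}

\begin{proposition}[Link estimate]\label{prop:link}
For each $I$ with $|I|\le N$,
\[
 \E\big[e^{F}\one_{\mathcal N}\one_{\{I\text{ admissible at time }m\}}\bigm|\mathbf s\big]
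 \le\exp\Big[\Big(\frac\beta6\alpha^3+\alpha^{3+1/20}\Big)n^2\Big].
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}
A disk has capacity equal to its radius, so it suffices to treat $\mathcal C$. We may assume that $t$ is small. Fix $r\in(1-t,1)$. Capacity equals the Chebyshev constant, so there are monic polynomials $T_k$ of degree $k$ with $|T_k|\le C_{\mathcal C,r}r^k$ on $\mathcal C$. If $\F=\R$, replace $\mathcal C$ by its intersection with its complex conjugate and take the real parts of the coefficients. For large $n$, the event $\operatorname{spec}(X_{n+1})\subseteq\mathcal C$ is contained in the open event
\[
 \mathcal A=\{|\tr T_{k+1}(X_{n+1})|<n^2r^k\text{ for }1\le k\le m\}.
\]
Sorting closed walks by their visits to the first index gives
\[
 \tr T_{k+1}(X_{n+1})=(k+1)(n+1)^{-(k+1)/2}\,\mathbf x\X^{k-1}\mathbf s+\Psi_k,
\]
where $\Psi_k$ depends on $\mathbf x$ only through $\mathbf x\X^{l-1}\mathbf s$ for $l<k$. Also $\X^{k-1}\mathbf s\in n^{k/2}R_0\cdots R_{k-1}w_k+\K_{k-1}$.

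Suppose that $I$ is admissible at time $m$, and condition on everything except $\mathbf x_J$. On $\mathcal A$, each $\mathbf x_Jv_k$ lies in a ball of radius $n^3r^k/(R_0\cdots R_{k-1})$ whose center is determined by the earlier ones. By Lemma~\ref{lem:dom}, their joint density is at most $e^{Cn}$. The conditional probability of $\mathcal A$ is therefore at most
\[
 e^{Cn\log n}\,r^{\beta m^2/2}R_0^{-\beta m}e^{F}.
\]
By \eqref{eq:dist}, $\E R_0^{-\beta m}\le e^{Cn}$. Sum over $I$ and use \eqref{eq:N} and the two propositions:
\[
 \limsup_{n\to\infty}\frac1{n^2}\log\Prob(\mathcal A)\le\max\Big\{-\alpha^3,\ \frac\beta2\alpha^2\log r+\frac\beta6\alpha^3+\alpha^{3+1/20}\Big\}.
\]
Take $\alpha=2t$, let $r\downarrow1-t$, and use $\log(1-t)\le-t$.\qed

\section{Deletions and the link estimate}\label{sec:links}
\subsection{Responses under a tilted law}\label{sec:resp}
Let $J\subseteq J'\subseteq[n]$ with $|J|\ge3n/4$. Run a query rule for $k\le m$ steps on $\mathsf A+\sigma\mathsf G\in\F^{J'\times J}$, where $\mathsf A$ and $\mathsf G$ are independent arrays of copies of $a$ and $g$. Let $\mathcal F=\sigma(Y)$. An object indexed by $l$ is \emph{predictable} if it is a function of $y_1,\dots,y_{l-1}$.

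Let $Q$ have an $\mathcal F$-measurable density with respect to $\widetilde\Prob$, with finite relative entropy $H$. Conditional laws given $\mathcal F$ agree under $Q$ and $\widetilde\Prob$. Write
\[
 \widehat M=\E[M\mid\mathcal F],\qquad \nq M^2=\E_Q|M|^2,\qquad Z=\mathsf GV/\sigma,\qquad B=Y-\widehat Z .
\]
We call $B$ the \emph{bias}; it vanishes when $a$ is Gaussian. The columns of $Z$ and $B$ are $Z_l$ and $B_l$.

Under $\widetilde\Prob$ the vectors $\mathsf Gv_l$ are standard Gaussian and independent of each other and of $\mathsf A$. Apply Talagrand's transport inequality \cite{Tal} successively, given $\mathsf A$, as in \cite[Lemma 6.17]{Han}. This gives under $Q$ a matrix $Z^0$ with
\begin{equation}\label{eq:coup}
 \nq{Z-Z^0}^2\le CH,
\end{equation}
such that $\sigma Z_l^0$ is standard Gaussian and independent of $\mathsf A$ and of the earlier columns of $Z$ and $Z^0$.

\begin{lemma}\label{lem:pred}
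Let $\Pi_l$ be predictable orthogonal projections of rank at most $h$, and let $E_l$ be predictable affine subspaces of codimension at least $n/2$. Then
\[
 \E_Q\sum_l|\Pi_ly_l|^2\le C\big(mh+H+\nq B^2\big),\qquad
 \E_Q\sum_l\log_+\frac{c_1n}{\dist(y_l,E_l)^2}\le C\Big(1+\frac Hn\Big).
\]
\end{lemma}
\begin{proof}
For the first bound, use $y_l=\widehat Z_l+B_l$, Jensen's inequality and \eqref{eq:coup}. For the second, apply \eqref{eq:dist} conditionally on $\mathsf A$ and the past. It shows that $cn$ times the sum has exponential moment at most $2^m$ under $\widetilde\Prob$. The entropy inequality finishes the proof.
\end{proof}

\begin{proposition}[Bias estimate]\label{prop:bias}
Suppose that, $Q$-almost surely, $V$ is flat and $\Ran V\subseteq\Ran Y_{J\cdot}+\mathcal R$ for a subspace $\mathcal R$ of dimension at most $\alpha^2n$. Then
\begin{equation}\label{eq:b1}
 \nq B^2\lesssim\alpha^2n^2+H .
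\end{equation}
If moreover $H\le\alpha^{9/4}n^2$, then for every deterministic real diagonal $\Lambda$ with $\|\Lambda\|\le1$,
\begin{equation}\label{eq:b2}
 \nq B^2\lesssim\alpha^{9/4}n^2,\qquad |\E_Q\langle Y\Lambda,B\rangle|\lesssim\alpha^{21/10}n^2 .
\end{equation}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:del}}\label{sec:del}
Call a time $k$ \emph{regular} if $\D_I(\K_k)\le D+\delta|I|$ whenever $|I|\le n/4$. Time $0$ is regular.

\smallskip\noindent\textbf{A regular time has an admissible set.}
Let $I$ maximize $\D_I(\K_k)-\delta_1|I|$ over $|I|\le n/4$. Then $\delta_1|I|\le\D_I\le D+\delta|I|$, so $|I|\le N$ and $\D_I\le2D$. For the frame $V$ associated with $I$ and any $I'\subset J$,
\[
 \D_{I\cup I'}-\D_I=-\log\det(\mathrm{Id}-V_{I'\cdot}V_{I'\cdot}^*)\ge\sum_{j\in I'}\ell_j .
\]
Singletons and maximality give $\ell_j\le\delta_1$. The set $I'=\{j:\ell_j>\delta\}$ has size at most $m/\delta\le n/8$. Regularity applied to $I\cup I'$, together with $\D_I\ge\delta|I|$, gives $\sum_j(\ell_j-\delta)_+\le D$. Hence $I$ is admissible.

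\smallskip\noindent\textbf{The first irregular time.}
Suppose that it is $k+1\le m$. Then some $I$ is admissible at time $k$, and some $I'$ with $|I'|\le n/4$ has $\D_{I'}(\K_{k+1})>D+\delta|I'|$. Fix $k,I,I'$; there are at most $m4^n$ choices. By \eqref{eq:arn},
\[
 \K_{k+1}\subseteq\spn(\mathbf s,\X_{\cdot I},y_1,\dots,y_k).
\]
For a subspace $E$ and a vector $y$, put $\mathsf d=\dist(y,E+\F^{I'})$, and let $\Pi$ project onto the orthogonal complement of $E$ in $E+\F^{I'}$. Then $\Pi$ has rank at most $|I'|$, and
\begin{equation}\label{eq:incr}
 0\le\D_{I'}(E+\F y)-\D_{I'}(E)=\log\Big(1+\frac{|\Pi y|^2}{\mathsf d^2}\Big)\le\frac{|\Pi y|^2}{c_1n}+\log_+\frac{c_1n}{\mathsf d^2}.
\end{equation}
Add first $\mathbf s$ and the columns of $\X_{\cdot I}$, and then the responses. One of the two groups has increments summing to more than $\frac12(D+\delta|I'|)$.

In the first group the vectors are independent with iid entries. By subgaussianity, \eqref{eq:dist} and Cauchy--Schwarz, a small multiple $cn$ of each increment has conditional exponential moment at most $e^{C(|I'|+1)}$. There are at most $N+1\le\alpha^2n$ increments, so the first alternative has probability at most $e^{-cnD}$.

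For the second, condition on $\mathbf s$ and $\X_{\cdot I}$. Let $\mathcal B$ be the event that $V$ is flat and the second group exceeds the threshold. Suppose that $\widetilde\Prob(\mathcal B)\ge e^{-2\alpha^3n^2}$. Then $Q=\widetilde\Prob(\cdot\mid\mathcal B)$ satisfies all hypotheses of Proposition~\ref{prop:bias}. Lemma~\ref{lem:pred}, \eqref{eq:b2} and \eqref{eq:incr} give
\[
 \tfrac12(D+C_0\alpha|I'|)\le C'\alpha|I'|+C\alpha^{9/4-1/100}n,
\]
with $C'$ independent of $C_0$. This is false if $C_0\ge2C'$ and $\alpha$ is small. Hence $\Prob(\mathcal B)\le e^{(\alpha^4-2\alpha^3)n^2}$ by \eqref{eq:comp}. Sum over $k,I,I'$.\qed

\subsection{The forced recursion}
Let $n-N\le d=|J|\le n$. Fix a unit vector $v_1\in\F^J$, vectors $f_1,\dots,f_{m-1}\in\F^J$ spanning a space of dimension at most $N$, and a set $\mathcal T$ of at most $3D$ times. Query a $J\times J$ matrix by the rule
\begin{equation}\label{eq:forced}
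 R_kv_{k+1}=P_k^\perp(n^{-1/2}y_k+f_k),\qquad R_k>0,\quad 1\le k<m,
\end{equation}
where $P_k^\perp$ projects onto $\spn(v_1,\dots,v_k)^\perp$. Put $f_k'=P_k^\perp f_k$ and define $F$ by \eqref{eq:Fdef}. For a fixed constant $C_1$, let
\[
 \Omega=\Big\{(v_1,\dots,v_m)\text{ is flat},\ \sum_{k\notin\mathcal T}|f_k'|^2\le C_1D\Big\}.
\]

\begin{lemma}\label{lem:forced}
Uniformly in $v_1$, $f$ and $\mathcal T$, we have $\log\widetilde\E[e^F\one_\Omega]-\frac\beta6\alpha^3n^2\lesssim\alpha^{31/10}n^2$.
\end{lemma}
\begin{proof}
Assume $\widetilde\Prob(\Omega)>0$. For $0\le\tau\le1$ put $\phi(\tau)=\log\widetilde\E[e^{\tau F}\one_\Omega]$, which is finite by \eqref{eq:dist}. Since $\phi(0)\le0$, it suffices to prove
\begin{equation}\label{eq:goal}
 \phi'(\tau)-\frac\beta2\Big(\frac16+\frac\tau3\Big)\alpha^3n^2\lesssim\alpha^{31/10}n^2\qquad\text{whenever }\phi(\tau)>0 .
\end{equation}
Let $Q$ have density $e^{\tau F-\phi(\tau)}\one_\Omega$, and put $\lambda_k=(m-k)/n$. Then
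\begin{equation}\label{eq:phi}
 H=\tau\phi'(\tau)-\phi(\tau)\le\phi'(\tau)=-\frac{\beta n}2\sum_k\lambda_k\E_Q\log R_k^2 .
\end{equation}

\smallskip\noindent\textbf{Integration by parts.}
Parametrize $n^{-1/2}y_k+f_k$ by its components along $v_1,\dots,v_k$ and the polar coordinates $(R_k,v_{k+1})$. The event $\Omega$ depends only on the directions. Given $\mathsf A$ and all other coordinates, $R_k$ has $Q$-density proportional to
\[
 R_k^{\beta nb_k-1}\exp\Big(-\frac\beta{2\sigma^2}|y_k-\mathsf Av_k|^2\Big),\qquad b_k=\frac{d-k}n-\tau\lambda_k .
\]
The derivative of the exponent in $R_k$ is $-\beta\sqrt n\langle v_{k+1},Z_k\rangle$. Its conditional mean given $\mathcal F$ is $-\beta n(R_k-\mathcal E_k)$, where
\[
 \mathcal E_k=\langle v_{k+1},f_k'+n^{-1/2}B_k\rangle .
\]
Put $b_k'=b_k-2/(\beta n)$. Integrating by parts against $R_k$ and $1/R_k$ gives
\begin{equation}\label{eq:stein}
 \E_QR_k^2=b_k+\E_Q[R_k\mathcal E_k],\qquad b_k'\,\E_QR_k^{-2}=1-\E_Q[\mathcal E_k/R_k].
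\end{equation}
Hence $S_k=R_k-b_k'/R_k$ satisfies $\E_QS_k^2=b_k-b_k'+\E_Q[S_k\mathcal E_k]$, and so
\begin{equation}\label{eq:S}
 \sum_{k\notin\mathcal T}\E_QS_k^2\le C\big(D+\nq B^2/n\big).
\end{equation}
For the remaining times, Lemma~\ref{lem:pred} gives
\begin{equation}\label{eq:T}
 \sum_{k\in\mathcal T}\E_Q\log_+R_k^{-2}\le C(D+H/n).
\end{equation}

\smallskip\noindent\textbf{The entropy is small.}
We have $b_k'=1-O(\alpha)$ and $-\log R_k^2\le-\log b_k'+C|S_k|$. By \eqref{eq:phi}, \eqref{eq:S}, \eqref{eq:T} and \eqref{eq:b1},
\[
 H\lesssim\alpha^{5/2}n^2+\alpha^{3/2}n\sqrt H+\alpha H .
\]
Thus $H\lesssim\alpha^{5/2}n^2$, and \eqref{eq:b2} applies.

\smallskip\noindent\textbf{The derivative.}
The inequality $x-1-\log x\le x-2+1/x$ gives
\[
 -\log R_k^2\le-\log b_k'-(R_k^2-b_k')/b_k'+S_k^2/b_k' .
\]
Let $\Pi_k$ project onto $\spn(v_1,\dots,v_k,f_k)$. By \eqref{eq:forced},
\[
 \Big|R_k\mathcal E_k-\frac{\langle y_k,B_k\rangle}n\Big|\le\Big(\frac{|\Pi_ky_k|}{\sqrt n}+|f_k'|\Big)\Big(\frac{|B_k|}{\sqrt n}+|f_k'|\Big).
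\]
By Lemma~\ref{lem:pred} and \eqref{eq:b2}, the expected sum of the right side over $k\notin\mathcal T$ is $\lesssim\sqrt{\alpha^2n\cdot D}=\alpha^{21/10}n$. Now use \eqref{eq:stein}--\eqref{eq:T}, and apply \eqref{eq:b2} with $\Lambda_{kk}=\one_{k\notin\mathcal T}\lambda_k/(2\alpha b_k')$. We obtain
\[
 \phi'(\tau)+\frac{\beta n}2\sum_k\lambda_k\log b_k'\lesssim\alpha^{31/10}n^2 .
\]
Finally, $-\log b_k'=k/n+\tau\lambda_k+O(\alpha^2)$, which gives \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:link}}
Condition on $\mathbf s$ and $\X_{\cdot I}$. Put $u=(u_1,\dots,u_m)$ and $f_k=n^{-1/2}\X_{JI}u_k$. The rows $J$ of \eqref{eq:arn} then have the form \eqref{eq:forced}.

\smallskip\noindent\textbf{Consequences of admissibility.}
Suppose that $\mathcal N$ holds and $I$ is admissible at time $m$. Let $q_k$ be the orthonormal vectors of $\F^n$ with $w_k\in\kappa_kq_k+\K_{k-1}$ and $\kappa_k>0$. The Gram matrix of the $w_k$ is $\mathrm{Id}+u^*u$. Hence $\kappa_k\ge1$ depends only on $u$, and
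\begin{equation}\label{eq:u}
 \sum_k\log\kappa_k^2=\log\det(\mathrm{Id}+u^*u)=\D_I(\K_m)\le2D .
\end{equation}
So $\mathcal T=\{k:\kappa_k^2>2\}$ has at most $3D$ elements.

Extend $v_k$ by zero and put $z_k=\kappa_kq_k-v_k$. Since $v_k\perp\K_{k-1}$, we have $|z_k|^2=\kappa_k^2-1$. The matrix with columns $z_k$, $k\notin\mathcal T$, therefore has squared Hilbert--Schmidt norm at most $4D$. Its operator norm is at most $3$. Moreover $(u_k,0)-z_k\in\K_{k-1}$ and $\X\K_{k-1}\subseteq\K_k$, so $f_k'=n^{-1/2}P_k^\perp(\X z_k)_J$. The definition of $\mathcal N$ now gives $\sum_{k\notin\mathcal T}|f_k'|^2\le C_1D$ for a suitable $C_1$, so $\Omega$ holds. Finally $R_k\le n^{-1/2}\kappa_k|\X q_k|$, and the arithmetic-geometric mean inequality gives
\begin{equation}\label{eq:prodR}
 \prod_{k=1}^{m-1}R_k\le C^m .
\end{equation}
The conditions $\Omega$, \eqref{eq:u} and \eqref{eq:prodR} depend only on the $m-1$ responses. We keep these three conditions and pass to $\widetilde\Prob$ by \eqref{eq:comp}.

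\smallskip\noindent\textbf{Integrating out the rows $I$.}
In the density \eqref{eq:like}, bound each factor with $i\in I$ by $C^m$. Change variables from $Y_{I\cdot}$ to $\mathsf u=(u_2,\dots,u_m)$. By \eqref{eq:arn} this map is triangular, with Jacobian $\prod_k(\sqrt nR_k)^{\beta|I|}$. For fixed $\mathsf u$, the factors with $i\in J$ form exactly the response density of the forced recursion. Put $m'=m-1$. By \eqref{eq:prodR}, the expectation in the proposition is at most
\begin{equation}\label{eq:rows}
 e^{\alpha^4n^2}(Cn)^{\beta m'|I|/2}\,\operatorname{Vol}\{\mathsf u:\log\det(\mathrm{Id}+\mathsf u^*\mathsf u)\le2D\}\;\sup_{f,\mathcal T}\widetilde\E[e^F\one_\Omega].
\end{equation}
The volume is at most $e^{2\beta m'D}\int\det(\mathrm{Id}+\mathsf u^*\mathsf u)^{-\beta m'}\dd\mathsf u$. Integrate one row at a time. Each step raises the power of the remaining determinant by $\beta/2$. Since $|I|\le m'/2$, it produces a factor at most
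\[
 \int_{\F^{m'}}(1+|x|^2)^{-3\beta m'/4}\dd x\le(C/m')^{\beta m'/2}.
\]
The logarithm of the factor in front of the supremum in \eqref{eq:rows} is thus at most
\[
 \alpha^4n^2+Cm\big(N\log(1/\alpha)+D\big)\le\alpha^{31/10}n^2 .
\]
Lemma~\ref{lem:forced} completes the proof.\qed

\section{Proof of the domination lemma}\label{sec:dom}
Matching moments with a Gaussian-divisible law is a standard device in universality; see \cite{ERSTVY}. We need a pointwise version. We write $\mu$ as a mixture of \emph{signed} measures whose first moments are Gaussian, and absorb their large tilts into a rare wide Gaussian.

\subsection{Matching moments}
We claim that there are $\sigma\in(0,1)$ and a subgaussian probability measure $\pi\ge\mu/2$ such that $\varrho=\mu-\pi*\gamma_\sigma$ annihilates polynomials on $\R^\beta$ of degree less than $K$, and
\begin{equation}\label{eq:rho}
 |\widehat\varrho|\le\tfrac14(1-\widehat\gamma_\sigma).
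\end{equation}
By \eqref{eq:F} and uniform continuity, $\widehat\mu$ vanishes at infinity; in particular $\mu$ has no atoms. Partition $\R^\beta$ into cubes $\mathsf c$ of side $h$, and keep those of positive mass within distance $1/h$ of the origin. Let $m_{\mathsf c}$ and $\Sigma_{\mathsf c}\ne0$ be the mean and covariance of $\mu(\cdot\mid\mathsf c)$. Put
\[
 \psi_h=\sum_{\mathsf c}\frac{2\beta\,\mu(\mathsf c)}{\tr\Sigma_{\mathsf c}}\big(\delta_{m_{\mathsf c}}-\mu(\cdot\mid\mathsf c)\big).
\]
This measure annihilates affine functions, its negative part is at most a multiple of $\mu$, and $|\widehat\psi_h(u)|\le\beta|u|^2$. As $h\to0$, $\beta\Sigma_{\mathsf c}/\tr\Sigma_{\mathsf c}\to\mathrm{Id}$ in $\mu$-probability. This is trivial for $\beta=1$ and follows from Lebesgue differentiation for $\beta=2$. Taylor's formula then gives $\int P\dd\psi_h\to-\int\Delta P\dd\mu$ for polynomials $P$, and $|u|^{-2}\widehat\psi_h(u)\to\widehat\mu(u)$ uniformly on bounded sets.

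For each $h$, the difference $|u|^{-2}\widehat\psi_h-\widehat\mu$ is bounded by $3$ and vanishes at infinity. We can therefore choose $96$ arbitrarily small values of $h$ such that the sets where it exceeds $1/32$ in modulus are disjoint. The average $\psi$ of these measures satisfies $|\widehat\psi-|u|^2\widehat\mu|\le|u|^2/16$.

Put $\tau=\sigma^2/(2\beta)$, so that $\widehat\gamma_\sigma=e^{-\tau|u|^2}$. Polynomials are linearly independent in $L^2$ of the restriction of $\mu$ to a ball of positive mass. Hence there is a bounded function $\varphi$ with
\[
 \int P\varphi\dd\mu=\tau^{-1}\int(e^{-\tau\Delta}-1)P\dd\mu-\int P\dd\psi\qquad(\deg P<K),
\]
and $\|\varphi\|_\infty\le1/8$ once the values of $h$ and then $\tau$ are small. The right side vanishes for affine $P$, so $|\widehat{\varphi\mu}|\le|u|^2/16$. For small $\tau$, the measure $\pi=\mu+\tau(\psi+\varphi\mu)$ is a probability measure with $\pi\ge\mu/2$ and the required moments. Moreover,
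\[
 \frac{|\widehat\varrho(u)|}{1-e^{-\tau|u|^2}}\le|\widehat\mu(u)|\Big(1-\frac{\tau|u|^2}{e^{\tau|u|^2}-1}\Big)+\frac18 .
\]
The first term tends to zero uniformly as $\tau\to0$. This proves the claim.

\subsection{A Fourier bound for the components}
Choose a ball $\mathcal O$ with $\pi(\mathcal O)\ge1/2$. Then
\[
 \mu=\int\nu_a\,\pi(\mathrm da),\qquad \nu_a=\delta_a*\gamma_\sigma+\frac{\one_{\mathcal O}(a)}{\pi(\mathcal O)}\,\varrho .
\]
Translate $\nu_a$ by $-a$ and dilate it by $\sqrt\beta/\sigma$. The Laplace transform of the resulting measure is $M_a(w)=e^{w\cdot w/2}+\mathcal R_a(w)$ for $w\in\C^\beta$. Uniformly in $a$, we have $|\mathcal R_a(w)|\le C|w|^K$ for $|w|\le1$, and
\[
 |M_a(iu)|\le\tfrac12\big(1+e^{-|u|^2/2}\big),\qquad
 \|M_a(t+i\cdot)\|_{\infty}+\|M_a(t+i\cdot)\|_{2p}\le Ce^{C|t|^2}.
\]
The first bound is \eqref{eq:rho}. For the $L^{2p}$ bound on the contribution of $\mu$, apply the three lines theorem between $L^p$ at real part $0$ and $L^\infty$ at real part $2t$. The other contributions have Gaussian decay.

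We deduce that, for $0<\ell\le\eta^4$,
\begin{equation}\label{eq:scalar}
 \ell\log\Big[(2\pi)^{-\beta/2}\int_{\R^\beta}|M_a(t+i\sqrt\ell\,z)|^{1/\ell}\dd z\Big]\le\frac{|t|^2}2+C\eta^K+\mathcal E(t),
 \qquad\mathcal E(t)=C_2(|t|-\eta)_+^2 .
\end{equation}
Fix a small $u_0$ and then a small $t_0$, and first let $|t|\le t_0$. For $|u|\le u_0$,
\[
 |M_a(t+iu)|\le\exp\big(|t|^2/2-|u|^2/2+C|t|^K+C|u|^K\big).
\]
For $|u|>u_0$ we have $|M_a(t+iu)|\le|M_a(iu)|+C|t|\le1-c$, and we use the $L^{2p}$ bound. The bracket in \eqref{eq:scalar} is thus at most $e^{(|t|^2/2+C|t|^K)/\ell}(1+C\ell^{K/2-1})$. For $|t|>t_0$, the $L^\infty$ and $L^{2p}$ bounds show that the left side is at most $C|t|^2$. Since $\min(|t|^K,|t|^2)\le(2\eta)^K+4(|t|-\eta)_+^2$, this proves \eqref{eq:scalar}.

Fix $a_1,\dots,a_d$, and push the product of the normalized measures forward by $x\mapsto xV$. The geometric Brascamp--Lieb inequality \cite[Proposition 2.8]{BCCT} states that
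\[
 \int_{\F^k}\prod_{j:\ell_j>0}\phi_j\big((zV^*)_j\big)\dd z\le\prod_{j:\ell_j>0}\Big(\int_\F\phi_j(\sqrt{\ell_j}\,z)^{1/\ell_j}\dd z\Big)^{\ell_j}\qquad(\phi_j\ge0).
\]
So the image has a continuous density $\mathsf p$. Tilt it by $e^{\langle t,\cdot\rangle}$, $t\in\F^k$, invert the Fourier transform, and use \eqref{eq:scalar} with $\sum_j\ell_j=k$. By convex duality,
\begin{align}
 \log\big[(2\pi)^{\beta k/2}|\mathsf p(y)|\big]-C\eta^Kd
 &\le\inf_t\Big\{\tfrac12|t|^2-\langle t,y\rangle+\sum_j\mathcal E\big((tV^*)_j\big)\Big\}\notag\\
 &=\max_{z\in\F^d}\Big\{-\tfrac12|y-zV|^2-\sum_j\mathcal E^*(z_j)\Big\},\label{eq:dual}
\end{align}
where $\mathcal E^*(z)=\eta|z|+|z|^2/(4C_2)$.

\subsection{Absorbing the tilt}
We realize the maximizer $z$ by rare large jumps, in the spirit of Maurey's empirical method. Put $L=\eta^{-2}$ and $\mathsf w=(1-\eta^K)\delta_0+\eta^KN(0,L^2\mathrm{Id})$. Define a law $\mathsf w_j$ with mean $z_j$ by
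\[
 \mathsf w_j=\Big(1-\frac{|z_j|}L\Big)\delta_0+\frac{|z_j|}L\,N\Big(\frac{Lz_j}{|z_j|},L^2\mathrm{Id}\Big)\ \text{ if }|z_j|\le L,\qquad
 \mathsf w_j=N(z_j,L^2\mathrm{Id})\ \text{ otherwise}.
\]
Since $\ell_j\le L^{-2}$, in both cases and for small $\eta$,
\[
 \operatorname{KL}(\mathsf w_j\mid\mathsf w)+\frac{\ell_j}2\operatorname{Var}(\mathsf w_j)
 \le\eta^2|z_j|\Big(K\log\frac1\eta+2\Big)+\frac{\eta^4|z_j|^2}2+2\eta^K\le\mathcal E^*(z_j)+2\eta^K .
\]
The Gibbs variational principle with trial law $\bigotimes_j\mathsf w_j$ therefore bounds \eqref{eq:dual} by
\[
 2\eta^Kd+\log\int e^{-|y-xV|^2/2}\,\mathsf w^{\otimes d}(\mathrm dx).
\]
Undo the normalization and average over $a_1,\dots,a_d$. This gives $p_V^\mu\le e^{C\eta^Kd}p_V^{\pi*\mathsf w'*\gamma_\sigma}$, where $\mathsf w'$ is $\mathsf w$ dilated by $\sigma/\sqrt\beta$. The covariance of $\mathsf w'$ is $O(\eta^{K-4})$. Since $\pi\ge\mu/2$, we can cancel it by multiplying $\pi$ by a density $1+O(\eta^{K-4})$ that preserves its mass and mean. The convolution of the modified $\pi$ with $\mathsf w'$ is the law of $a$ in Lemma~\ref{lem:dom}.\qed

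\section{Proof of the bias estimate}\label{sec:bias}
We use the notation of Subsection~\ref{sec:resp}, and all expectations are under $Q$. Put $\kappa=\E_{\widetilde\Prob}|a|^2=1-\sigma^2$ and
\[
 s_j=\ell_j/\sigma^2,\qquad\theta=ZV^*,\qquad\theta^\Lambda=Z\Lambda V^*,\qquad P^\Lambda=V\Lambda V^*,\qquad
 \zeta_{ij}=\theta_{ij}+s_ja_{ij},\qquad \nu=\mathsf A-\kappa\theta .
\]
Then $Y=Z+\nu V$, so $B=\widehat\nu V$. Call $j$ \emph{light} if $\ell_j\le2\delta$, and let $\mathcal L$ be the set of light indices. By \eqref{eq:flat}, $\sum_{j\notin\mathcal L}\ell_j\le2D$. We omit the subscript $ij$ in entrywise statements.

\subsection{Gaussian fields}
Obtain $U$ from $V$ by replacing $V_{jl}$ by zero as soon as $\sum_{h\le l}|V_{jh}|^2>2\delta$. Its columns are predictable, and its light rows are those of $V$. Put
\[
 \vartheta=Z^0U^*,\qquad\vartheta^\Lambda=Z^0\Lambda U^*,\qquad s_j'=|U_{j\cdot}|^2/\sigma^2 .
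\]
The partial sums defining $(\vartheta_{ij},\vartheta_{il},\vartheta^\Lambda_{ij})$ form a martingale in $\R^{3\beta}$ with conditionally Gaussian increments. Its bracket $\Sigma$ is $O(\alpha)$ and does not depend on $i$. Let $\mathsf p$ be a homogeneous polynomial of degree $h\ge1$, and let ${:}\mathsf p{:}=\exp(-\frac12\sum\Sigma_{ab}\partial_a\partial_b)\mathsf p$ be its Wick ordering. Evaluated along the partial sums, it is a martingale started at zero, and different rows give orthogonal martingales. Hence
\begin{equation}\label{eq:wick}
 \E\,{:}\mathsf p{:}=0,\qquad\E\Big|\sum_i{:}\mathsf p{:}\Big|^2\le C_{\mathsf p}\,n\alpha^h .
\end{equation}

There are nonnegative random arrays $x,x'$ such that, entrywise,
\begin{equation}\label{eq:x}
\begin{gathered}
 |\theta-\vartheta|+|\theta^\Lambda-\vartheta^\Lambda|+\sqrt{s-s'}\le x+x',\qquad x'\le\sqrt{\delta_1}/\eta,\qquad|a|\le\eta^{-3}+x,\\
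 (|\vartheta|+|\vartheta^\Lambda|)^h\lesssim\alpha^{h/2}+x\quad(1\le h\le4),
\end{gathered}
\end{equation}
and
\begin{equation}\label{eq:xnorm}
 \nq x^2\lesssim H+\alpha^3n^2,\qquad\nq{x'}^2\le CnD .
\end{equation}
Indeed, take for $x'$ the sum of $\sqrt{s-s'}$ and the moduli of the entries of $Z^0(V-U)^*$ and $Z^0\Lambda(V-U)^*$, capped at $\sqrt{\delta_1}/\eta$. Put into $x$ the error from \eqref{eq:coup} and all excesses over the stated levels. The martingales are subgaussian with variance $O(\delta_1)$ or $O(\alpha)$, so their excesses have moments $O(e^{-c/\eta^2})$. The excess of $|a|$ is controlled by the entropy inequality.

With $W=\sqrt\alpha+x'+x$, each of $|\theta|$, $|\theta^\Lambda|$, $|\vartheta|$, $|\vartheta^\Lambda|$, $|\zeta|$ and $\sqrt s$ is $\lesssim W$. Let $\chi=\one_{\{|\zeta|\le\eta^2\}}$. Where $\chi=0$, \eqref{eq:x} forces $1\lesssim x$, and hence $1+|\nu|\lesssim x$.

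\subsection{The conditional law of one entry}
Given $\mathcal F$, the rows of $\mathsf A$ are independent, and row $i$ is weighted by $\exp(-\beta|Y_{i\cdot}-\mathsf A_{i\cdot}V|^2/2\sigma^2)$. Let $\E_e$ denote conditioning on $\mathcal F$ and on all entries of $\mathsf A$ except $e=(i,j)$. The cavity field $\zeta_e$ is determined by these data. The conditional law of $a_e$ is its original law weighted by
\[
 \exp\big(\beta\langle\zeta,a\rangle-\beta s|a|^2/2\big).
\]
Let $\mathfrak m(\zeta,s)$ be the mean of this law. Then
\[
 \E_e\nu=\omega(\zeta,s):=(1+\kappa s)\mathfrak m-\kappa\zeta .
\]
For $|\zeta|\le\eta^2$ and $0\le s\le\eta^4$, its moments and the derivatives of $\mathfrak m$ of any fixed order are $\lesssim1$.

Give $\zeta$ degree one and $s$ degree two. Since $a$ is centered with covariance $(\kappa/\beta)\mathrm{Id}$, we have $\mathfrak m=\kappa\zeta$ up to terms of degree at least two. So $\omega=q+O(\text{degree }4)$, where $q=q_2+q_3$ and $q_h$ has degree $h$. The normalizing constant is annihilated by $\mathcal H=\partial_s+\Delta/(2\beta)$, which gives $\mathcal H\mathfrak m=-(\mathfrak m\cdot\nabla)\mathfrak m$. Therefore
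\[
 \mathcal H\omega=\kappa\mathfrak m-(1+\kappa s)(\mathfrak m\cdot\nabla)\mathfrak m
\]
has no terms of degree below two, and $\mathcal Hq_2=\mathcal Hq_3=0$. It follows that $q_h(\vartheta,s')$ and the components of $\nabla q_h(\vartheta,s')$ are Wick polynomials.

Let $\widetilde q(\cdot,s)$ be $q(\cdot,s)$ times a fixed smooth cutoff equal to one on the unit ball. Without arguments, $\widetilde q$ denotes the array $\widetilde q(\theta_{ij},s_j)$. Put
\[
 r=\chi\,\E_e(\nu-\widetilde q)+(1-\chi)(\nu-\widetilde q),\qquad\text{so that}\qquad\widehat\nu=\E[\widetilde q+r\mid\mathcal F].
\]
Where $\chi=1$, we have $\theta=\zeta-sa$, and both $|\nabla\widetilde q(\zeta,s)|$ and $|\mathfrak m|$ are $\lesssim|\zeta|+\sqrt s$. Taylor's formula then gives $|r|\lesssim(|\zeta|+\sqrt s)^4$. Thus, everywhere,
\begin{equation}\label{eq:qr}
 |r|\lesssim\min(W^4,W),\qquad|\widetilde q|\lesssim\min(W^2,1),\qquad|\widetilde q-\widetilde q(\vartheta,s')|\lesssim(x+x')\min(W,1).
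\end{equation}
Since $\min(W^2,W)\lesssim\alpha+x'+x$, this and \eqref{eq:xnorm} prove \eqref{eq:b1}.

From now on $H\le\alpha^{9/4}n^2$, so $\nq B\lesssim\alpha n$ and $\nq{x+x'}\lesssim\alpha^{11/10}n$.

\subsection{Off-diagonal entries of the projection}
We show that
\begin{equation}\label{eq:gen}
 \E\sum_{j,l\in\mathcal L}\big(|P_{jl}|+|P^\Lambda_{jl}|\big)|P_{jl}|^2\lesssim\alpha^{9/4}n .
\end{equation}
By Cauchy--Schwarz it suffices to prove $\E\sum_{j,l\in\mathcal L}|P_{jl}|^4\lesssim\alpha^{7/2}n$. The diagonal contributes $O(\alpha^4n)$. The rest equals $\tr(\mathsf MP)$, where $\mathsf M_{jl}=|P_{jl}|^2P_{jl}$ for distinct light $j,l$, and $\mathsf M_{jl}=0$ otherwise. This matrix is $\mathcal F$-measurable, with $\|\mathsf M\|\le4\delta^2$ and $\sum|\mathsf M_{jl}|\le m$.

In this subsection restrict $Y,Z,Z^0$ to the rows $J$. Let $V'$ be the Gram--Schmidt orthonormalization of $Y$, with residual lengths $\mathsf d_l$. The ranges of $V$ and $V'$ have codimension at most $\alpha^2n$ in a common space. So replacing $P$ by $V'V'^*$ changes the trace by $O(\alpha^4n)$. Let $\Theta$ be diagonal with entries $\mathsf d_l^{-1}\one_{\{\mathsf d_l^2\ge c_1n/e\}}$. Both parts of Lemma~\ref{lem:pred} and $Y=\widehat Z+B$ give
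\[
 \nq{V'-\widehat Z\Theta}^2\lesssim\alpha^2n .
\]
We may thus replace $V'$ by $\widehat Z\Theta$, at expected cost $\lesssim\delta^2\sqrt{m\alpha^2n}\lesssim\alpha^{7/2}n$. The rows of $Z$ are independent given $\mathcal F$, and $\mathsf M$ has zero diagonal, so replacing $\widehat Z$ by $Z$ does not change the expectation. By \eqref{eq:coup} we may finally replace $Z$ by $Z^0$, at no greater cost.

With probability $1-o(1)$, the vectors $(\sigma^2Z^0_{jh}\overline{Z^0_{lh}})_{h\le k}$, indexed by $j<l$, have squared norms at most $2n$ and mutual inner products at most $n^{2/3}$ in modulus. On this event, a vector with bounded coordinates has inner product larger than $\alpha^3n$ with only $O_\alpha(1)$ of them. Hence the off-diagonal entries of $Z^0\Theta^2Z^{0*}$ are bounded, and all but $O_\alpha(1)$ of them are at most $\alpha^3$. The trace is then at most $\alpha^3m+O_\alpha(1)$. The complementary event contributes $o(n)$. This proves \eqref{eq:gen}.

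\subsection{The norm of the bias}
Let $\mathsf Q$ have entries $q_2(\vartheta_{ij},s_j')\one_{j\in\mathcal L}$. By \eqref{eq:x} and \eqref{eq:qr},
\[
 |r|+|\widetilde q-q_2(\vartheta,s')|\lesssim\alpha^{3/2}+\sqrt{\delta_1}\,x'+x .
\]
At most $D/\delta$ indices are not light, and $\delta_1D=\alpha^{9/4}n$. Hence $\nq r^2+\nq{\widetilde q-\mathsf Q}^2\lesssim\alpha^{9/4}n^2$.

For light $j,l$, the cross bracket of $\vartheta_{ij}$ and $\vartheta_{il}$ is $O(|P_{jl}|)$. By Wick's product formula, $(\mathsf Q^*\mathsf Q)_{jl}$ is a sum over $i$ of three kinds of terms: Wick polynomials of degree four, the cross bracket times Wick polynomials of degree two, and terms quadratic in the cross bracket. By \eqref{eq:wick},
\[
 |(\mathsf Q^*\mathsf Q)_{jl}|\lesssim M_{jl}+n|P_{jl}|^2,\qquad \E M_{jl}^2\le n\alpha^4 .
\]
So \eqref{eq:gen} gives $\nq{\mathsf QV}^2\lesssim\sqrt m\,\nq M+\alpha^{9/4}n^2\lesssim\alpha^{9/4}n^2$. We have proved
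\begin{equation}\label{eq:small}
 \nq B+\nq{\widetilde qV}+\nq r\lesssim\alpha^{9/8}n,
\end{equation}
which contains the first part of \eqref{eq:b2}.

\subsection{The correlation with the responses}
Write $A\approx A'$ if $|\E(A-A')|\lesssim\alpha^{21/10}n^2$. The $\mathcal F$-measurable matrix $\Xi=Y\Lambda V^*$ has the two representations
\[
 \Xi=\widehat{\theta^\Lambda}+B\Lambda V^*=\theta^\Lambda+\nu P^\Lambda .
\]
In the first, the entries of $\widehat{\theta^\Lambda}$ are $\lesssim\sqrt\alpha+\widehat x+\widehat{x'}$. Since $|r|\lesssim\alpha^2+(x+x')^2$, \eqref{eq:small} gives $\langle\Xi,r\rangle\approx0$. The second representation then gives
\begin{equation}\label{eq:split}
 \langle Y\Lambda,B\rangle=\langle\Xi,\widehat\nu\rangle\approx\langle\theta^\Lambda,\widetilde q\rangle+\langle\nu,\mathsf S\rangle,\qquad\mathsf S=\widetilde qP^\Lambda .
\end{equation}

\smallskip\noindent\textbf{The first term.}
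Replace $(\theta,\theta^\Lambda,s)$ by $(\vartheta,\vartheta^\Lambda,s')$. By \eqref{eq:qr}, the error in each entry is $\lesssim(x+x')(\alpha+x+x')$. Removing the cutoff is harmless because $\vartheta$ is subgaussian. Hence $\langle\theta^\Lambda,\widetilde q\rangle\approx\langle\vartheta^\Lambda,q(\vartheta,s')\rangle$. Each summand is a sum of Wick polynomials plus a bounded multiple of $\operatorname{div}q(\vartheta_{ij},s'_j)$, with a coefficient that does not depend on $i$. By \eqref{eq:wick}, the expectation is $\lesssim n^{3/2}$ in modulus. The first term of \eqref{eq:split} is thus $\approx0$.

\smallskip\noindent\textbf{The second term.}
We have $\nq{\chi\omega+(1-\chi)\nu}\lesssim\alpha n$ and $\nq{\mathsf S}\lesssim\alpha^{9/8}n$. Therefore
\[
 \langle\nu,\mathsf S\rangle\approx\sum_{i,l}\chi_{il}(1+\kappa s_l)\langle a_{il}-\mathfrak m_{il},\mathsf S_{il}\rangle .
\]
Fix $e=(i,l)$. Under $\E_e$, changing $a_e$ by $z$ changes $\theta_{ij}$ by $-zP_{lj}/\sigma^2$. Put $\varpi_{jl}=|P_{jl}||P^\Lambda_{jl}|$. This symmetric matrix has row sums at most $\ell_j$. As a function of $a_e$, the entry $\mathsf S_e=\sum_j\widetilde q_{ij}P^\Lambda_{jl}$ has second derivatives $\lesssim\sum_j\varpi_{jl}|P_{jl}|$. By \eqref{eq:gen} and \eqref{eq:flat}, the expected sum of these bounds over $e$ is $\lesssim\alpha^{9/4}n^2+nD$.

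Expand $\mathsf S_e$ about $a_e=\mathfrak m_e$, apply $\E_e$, and move the point of evaluation of the first derivative back to $a_e$. Let $\mathsf C_{il}$ be $\chi_{il}(1+\kappa s_l)$ times the conditional covariance of $a_{il}$. We obtain
\[
 \langle\nu,\mathsf S\rangle\approx\sum_{i,j,l}\mathcal B_{jl}\big(\mathsf C_{il},\nabla\widetilde q_{ij}\big),
\]
where $\mathcal B_{jl}$ is a bilinear form of norm $O(\varpi_{jl})$ that does not depend on $i$. Write $\mathsf C=\mathsf C_0+\mathsf C'$ with $\mathsf C_0=(\kappa/\beta)\mathrm{Id}$.

The contribution of $\mathsf C_0$ is at most $C\sum_j\ell_j|\sum_i\nabla\widetilde q_{ij}|$. We have $|\nabla\widetilde q-\nabla q(\vartheta,s')|\lesssim x+x'$ and $\sum_j\ell_j^2\le C\alpha^2n$. By Cauchy--Schwarz and \eqref{eq:wick}, this contribution is $\approx0$.

Both $\mathsf C'$ and $\nabla\widetilde q$ are $\lesssim1$, so the pairs $(j,l)$ outside $\mathcal L^2$ contribute $\lesssim nD$. For a deterministic linear map $\mathsf C_1$,
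\[
 |\mathsf C'-\mathsf C_1\vartheta|+|\nabla\widetilde q-\nabla q_2(\vartheta)|\lesssim\alpha+x+x' .
\]
On $\mathcal L^2$ the matrix $\varpi$ has operator norm at most $2\delta$. Replacing both factors by their linear parts therefore costs $\lesssim\delta\cdot\alpha n\cdot\sqrt\alpha\,n$. What remains is
\[
 \lesssim\sum_{j,l\in\mathcal L}\varpi_{jl}\Big|\sum_i\vartheta_{il}\otimes\vartheta_{ij}\Big|\le C\sum_{j,l\in\mathcal L}\varpi_{jl}\big(n|P_{jl}|+M'_{jl}\big),
 \qquad\E M_{jl}'^{\,2}\le n\alpha^2,
\]
by \eqref{eq:wick}. Since $\sum_{j,l\in\mathcal L}\varpi_{jl}^2\le4\delta^2m$, \eqref{eq:gen} shows that the expectation is $\lesssim\alpha^{9/4}n^2$. The second term of \eqref{eq:split} is thus also $\approx0$. This completes the proof of Proposition~\ref{prop:bias}.\qed

\end{document}
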